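\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Rational curves on associated varieties]{Rational curves on associated varieties of simple vertex operator algebras}
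\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the associated variety $X_V$ of a simple, self-dual, strongly finitely generated vertex operator algebra $V$ with $V_{(0)}=\C\one$. We prove that any two points of the projectivization of $X_V$ are joined by a chain of rational curves. In particular, $X_V\setminus\{0\}$ is connected. For self-dual $V$, this settles the irreducibility conjecture of Arakawa and Moreau in two cases: (i) $X_V$ is smooth away from the origin; (ii) $X_V$ has a component of dimension two. It also settles their equidimensionality conjecture when $\dim X_V\leq 2$. We do not prove the two conjectures in general.
\end{abstract}

\maketitle

\section{Introduction}

Associated varieties are a basic link between algebras and geometry. The associated variety of a primitive ideal in the enveloping algebra of a semisimple Lie algebra is irreducible, by the work of Borho--Brylinski \cite{BB} and Joseph \cite{J}. Ginzburg \cite{Gi} extended this to filtered algebras whose classical limit has finitely many symplectic leaves.

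For a vertex operator algebra (VOA for short) $V$, Arakawa \cite{A1} defined the associated variety $X_V$ as the spectrum of Zhu's Poisson algebra $V/C_2(V)$ \cite{Z}. When $X_V$ has finitely many symplectic leaves, $V$ is called quasi-lisse \cite{AK}. Beem and Rastelli \cite{BR} conjectured that the Higgs branch of a four-dimensional $\mathcal N=2$ superconformal theory is the associated variety of its VOA. For a simple, strongly finitely generated, positively graded $V$ with $V_{(0)}=\C\one$, Arakawa and Moreau conjectured the following \cite[Conjecture 1]{AM1}:
\begin{enumerate}
\item $X_V$ is equidimensional;
\item if $V$ is quasi-lisse, then $X_V$ is irreducible.
\end{enumerate}

The evidence so far comes from computing $X_V$ in particular families. These include the admissible affine VOAs \cite{A2}, several series of non-admissible affine VOAs and $W$-algebras \cite{AM1,AM2}, the simple affine VOAs of type $A$ at all levels \cite{TA}, and certain BRST reductions \cite{ADS}. Riesen \cite{R} proved that $X_{V^G}=X_V/G$ for finite $G$, so irreducibility passes to finite orbifolds. We know of no earlier result that relates different components of $X_V$ for a general $V$. For instance, it seems not to have been known that $X_V$ cannot consist of two Kleinian singularities meeting at their vertices.

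We prove such a result for every self-dual $V$, with no assumption on the symplectic leaves. Let $\PP(X_V)=(X_V\setminus\{0\})/\C^\times$. We show that \emph{any two points of $\PP(X_V)$ are joined by a chain of rational curves}, of an explicit form (Theorem \ref{main}). The consequences include the following:
\begin{enumerate}
\item $X_V$ is irreducible whenever $X_V\setminus\{0\}$ is smooth, or just normal;
\item $X_V$ is equidimensional whenever $\dim X_V\leq 2$;
\item a quasi-lisse $X_V$ with a two-dimensional component is irreducible, and its normalization has at worst a Kleinian singularity.
\end{enumerate}
This falls short of the full conjecture. We do not exclude two components that meet in positive dimension, and we use self-duality.

The method loosely resembles Qi's computation of first cohomologies \cite{Q}. There a derivation is replaced by its values on the generators, and the relations among modes are fed back into these values. In the Virasoro case \cite[Section 4.3]{Q}, the relations show that a value divisible by $L(-1)^k$, $k\geq 4$, is divisible by $L(-1)^{k+1}$. The grading does not allow this to go on forever, so the value is zero.

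We run a descent of this kind on a different object. Two points $p,q\in X_V$ give two eigenvectors for the modes of $V$, and their pairing is a nonzero series in a variable $t$. We reduce its matrix coefficients to ordered monomials in finitely many modes of the generators. If no chain joins $p$ to $q$, the relations of $V/C_2(V)$ rewrite every such coefficient in terms of strictly smaller ones, for a suitable notion of degree at $t=\infty$. Cramer's rule does not allow this to go on forever, and we reach a contradiction.

Several ingredients have precedents. For the Virasoro algebra, the eigenvectors are instances of Gaiotto's irregular vectors \cite{Ga}. Our curves were suggested by the twistor lines of hyperk\"ahler geometry \cite{HKLR}. Ordering modes by slope resembles the use of convex paths in \cite{BS}, and degenerating curves along a concave function is standard in tropical geometry \cite{MS}. No result of these four works is used in the proofs.

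Section 2 fixes the notation and defines the eigenvectors and the chains. Section 3 reduces the matrix coefficients to ordered monomials. Section 4 carries out the descent. Section 5 gives the applications to associated varieties. Section 6 collects the results and explains what is left open.

\section{Basic definitions and some preliminary facts}

Throughout, $V=\coprod_{n\in\frac12\N}V_{(n)}$ is a VOA with finite-dimensional weight spaces and $V_{(0)}=\C\one$. Half-integral weights are allowed, but all fields are even. We fix a finite set $A$ of nonzero homogeneous elements of positive weight that strongly generates $V$. Simplicity is not assumed unless it is stated.

\subsection{Modes and the associated variety}

\begin{nota}
For $u$ homogeneous of weight $\Delta_u$ and $m\in\Delta_u+\Z$, put $u[m]=u_{m+\Delta_u-1}$. By a $V$-module we mean a graded module $W=\coprod_{n\in\frac12\N}W_{[n]}$ with $u[m]W_{[n]}\subseteq W_{[n-m]}$.
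\end{nota}

In this notation the commutator and iterate formulas read
\begin{gather}
[u[m],v[n]]=\sum_{j\geq0}\binom{m+\Delta_u-1}{j}(u_jv)[m+n],\label{comm}\\
(u_{-1}v)[n]=\sum_m{:}u[m]v[n-m]{:},\qquad
(u_{-2}v)[n]=-\sum_m(m+\Delta_u){:}u[m]v[n-m]{:}.\label{prod}
\end{gather}
In (\ref{prod}), $u[m]$ stands on the left if $m\leq-\Delta_u$ and on the right otherwise. Note that every $u_jv$ in (\ref{comm}) has weight at most $\Delta_u+\Delta_v-1$.

Let $C_2(V)$ be the span of the elements $u_{-2}v$. It contains $u[m]v$ for all $m<-\Delta_u$. The quotient $R_V=V/C_2(V)$ is a commutative algebra under $u_{-1}v$, generated by $A$. The zero modes $u_0$ act on it by derivations, and they define a Poisson bracket of weight $-1$.

The associated variety $X_V\subseteq\C^A$ is the set of characters of $R_V$. We regard its points as linear functionals on $V$. The group $\C^\times$ acts by $(\zeta\cdot p)(u)=\zeta^{2\Delta_u}p(u)$, and $\PP(X_V)$ is a projective variety, possibly reducible or empty.

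We call $V$ \emph{self-dual} if it has a nondegenerate invariant bilinear form in the sense of \cite{FHL}. In modes, invariance means
\begin{equation}\label{form}
(u[m]v,v')=e^{\pi i\Delta_u}\sum_{j\geq0}\frac1{j!}\bigl(v,(L(1)^ju)[-m]v'\bigr).
\end{equation}
Different weight spaces are then orthogonal. By \cite{L}, a simple $V$ with integral weights is self-dual if and only if $L(1)V_{(1)}=0$.

\subsection{Eigenvectors attached to points}

\begin{defn}
Let $p,q\in X_V$ and let $W$ be a $V$-module. A \emph{$p$-covector} is a linear map $\varphi:W\to\C$ such that, for all homogeneous $u\in V$,
$$\varphi\circ u[m]=0\quad(m<-\Delta_u),\qquad \varphi\circ u[-\Delta_u]=p(u)\varphi.$$
A \emph{$q$-vector} is a sequence $w_n\in W_{[n]}$ such that, for all homogeneous $u\in V$,
$$u[m]w_n=0\quad(m>\Delta_u),\qquad u[\Delta_u]w_n=q(u)w_{n-\Delta_u}.$$
Here $w_n=0$ for $n<0$.
\end{defn}

\begin{lemma}\label{exist}
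Let $p,q\in X_V$. Then $p$ is a $p$-covector on $W=V$. If $V$ is self-dual, there is a $q$-vector in $V$ with $w_0=\one$.
\end{lemma}

\begin{proof}
The first statement is the definition of a point of $X_V$. For the second, normalize the form by $(\one,\one)=1$. Let $q'\in X_V$ be given by $q'(u)=e^{-\pi i\Delta_u}q(u)$, and define $w_n\in V_{(n)}$ by $(w_n,v)=q'(v)$ for $v\in V_{(n)}$. Then $w_0=\one$. For $m\geq\Delta_u$ and $v\in V_{(n-m)}$, formula (\ref{form}) gives
$$(u[m]w_n,v)=e^{\pi i\Delta_u}\sum_{j\geq0}\frac1{j!}\,q'\bigl((L(1)^ju)[-m]v\bigr).$$
The argument of $q'$ lies in $C_2(V)$ unless $j=0$ and $m=\Delta_u$. In that case the right-hand side is $q(u)q'(v)$. The conclusion follows from nondegeneracy.
\end{proof}

\subsection{Chains}

A \emph{letter} is a symbol $a[m]$ with $a\in A$ and $m\in\Delta_a+\Z$. Its \emph{slope} is $m/\Delta_a$.

\begin{defn}\label{chain}
Let $p,q\in X_V\setminus\{0\}$. A \emph{chain from $p$ to $q$} consists of rational numbers $-1=\sigma_0<\sigma_1<\cdots<\sigma_k=1$ and complex numbers $x_{a,m}$, one for each letter with $|m|\leq\Delta_a$, satisfying the following conditions.
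\begin{enumerate}
\item For $1\leq i\leq k$ and every $y\in\C$, the point $\gamma_i(y)\in\C^A$ with coordinates
$$\sum_{\sigma_{i-1}\leq m/\Delta_a\leq\sigma_i}x_{a,m}\,y^{m+\Delta_a}\qquad(a\in A)$$
lies in $X_V$.
\item For $0\leq i\leq k$, the point $p_i\in\C^A$ with coordinates $x_{a,\sigma_i\Delta_a}$ is nonzero. A coordinate is read as $0$ if $\sigma_i\Delta_a\notin\Delta_a+\Z$.
\item $p_0=\zeta\cdot p$ and $p_k=\zeta\cdot q$ for some $\zeta\in\C^\times$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{curves}
In a chain, every $p_i$ lies in $X_V$. Moreover, $\gamma_i$ induces a morphism $\PP^1\to\PP(X_V)$ that sends $0$ to $[p_{i-1}]$ and $\infty$ to $[p_i]$.
\end{lemma}

\begin{proof}
The map $\gamma_i$ is not identically zero, so it gives a rational map $\PP^1\dashrightarrow\PP(X_V)$. This extends to a morphism because the target is projective. Let $\sigma\in\{\sigma_{i-1},\sigma_i\}$, and choose $\nu\in\Z_+$ with $\nu(1+\sigma)/2\in\Z$. The point $y^{-\nu(1+\sigma)/2}\cdot\gamma_i(y^\nu)\in X_V$ has coordinates $\sum x_{a,m}y^{\nu(m-\sigma\Delta_a)}$. For $\sigma=\sigma_{i-1}$ it tends to $p_{i-1}$ as $y\to0$. For $\sigma=\sigma_i$ it tends to $p_i$ as $y\to\infty$.
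\end{proof}

\begin{rema}
Suppose that $A$ is a basis of $\mathfrak{sl}_2$ in weight one and that $X_V$ is the nilpotent cone. Identify it with the set of squares $v^2\in S^2\C^2$. Then $\gamma_1(y)=(v+yv')^2$ is a chain from $v^2$ to $(v')^2$ with $k=1$.
\end{rema}

\section{Matrix coefficients and ordered monomials}

In Sections 3 and 4 we fix $p,q\in X_V\setminus\{0\}$, a module $W$, a $p$-covector $\varphi$ on $W$ and a $q$-vector $(w_n)$ in $W$.

\subsection{Words}

A \emph{word} is a formal product $\xi=u^1[m_1]\cdots u^k[m_k]$, where the $u^i$ are homogeneous of positive weight. The empty word is allowed, and it also accounts for the modes of $\one$. The weight and the index of $\xi$ are
$$\wt\xi=\sum_i\Delta_{u^i},\qquad\ind\xi=\sum_im_i.$$
An \emph{$A$-word} is a product of letters. Define
$$G(\xi)=\sum_nt^{2n-\ind\xi}\,\varphi(\xi w_n)\in\C[[t^{1/2}]].$$
The exponents are nonnegative because $\xi w_n\in W_{[n-\ind\xi]}$. The identities (\ref{comm}) and (\ref{prod}) preserve the index, so they may be used inside $G$. From the definitions,
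\begin{equation}\label{ends}
G(u[-\Delta_u]\,\xi)=p(u)t^{\Delta_u}G(\xi),\qquad G(\xi\,u[\Delta_u])=q(u)t^{\Delta_u}G(\xi).
\end{equation}

\begin{lemma}\label{vanish}
If $\ind\xi<-\wt\xi$, then $\varphi\circ\xi=0$. If $\ind\xi>\wt\xi$, then $\xi w_n=0$ for all $n$.
\end{lemma}

\begin{proof}
In the first case some factor $u[m]$ has $m<-\Delta_u$. Move it to the far left, where $\varphi$ kills it. By (\ref{comm}), the commutators give words of the same index and smaller weight, so we may use induction on the weight. In the second case, move a factor with $m>\Delta_u$ to the far right.
\end{proof}

\begin{lemma}\label{expand}
Let $u\in V$ be homogeneous and let $\xi',\xi''$ be words.
\begin{enumerate}
\item $G(\xi'u[m]\xi'')$ is a finite linear combination of series $G(\xi'\eta\,\xi'')$, where $\eta$ is an $A$-word with $\ind\eta=m$ and $\wt\eta\leq\Delta_u$.
\item If $u\in C_2(V)$, we may take $\wt\eta\leq\Delta_u-1$ in (1).
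\item If $u=a^1_{-1}\cdots a^k_{-1}\one$ with $a^i\in A$, then
$$G(\xi'u[m]\xi'')=\sum_{m_1+\cdots+m_k=m}G(\xi'\eta_{m_1,\dots,m_k}\xi''),$$
where $\eta_{m_1,\dots,m_k}$ is a rearrangement of $a^1[m_1]\cdots a^k[m_k]$. Only finitely many terms are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
When either sum in (\ref{prod}) is inserted between $\xi'$ and $\xi''$, only finitely many terms contribute to $G$. Indeed, Lemma \ref{vanish} applies to an initial subword for very negative summation index, and to a final subword for very positive summation index.

By strong generation, an element of positive weight is a linear combination of elements of $A$, of elements $a_{-1}v$ with $a\in A$ and $\Delta_v>0$, and of elements $v'_{-2}v$. In the last two cases the two constituents have smaller weight. So (1) follows from (\ref{prod}) by induction on $\Delta_u$. For $u=v'_{-2}v$ we have $\Delta_{v'}+\Delta_v=\Delta_u-1$, which gives (2). Part (3) follows from the first formula in (\ref{prod}) by induction on $k$.
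\end{proof}

\subsection{Concave functions and the cost of a word}

Let $E$ be the finite set of letters with slope in the open interval $(-1,1)$. Let $\cS$ consist of $0$ and the slopes of the letters in $E$. For $s\in\cS$ put
$$g_s(\sigma)=\tfrac12\bigl(1-s\sigma-|\sigma-s|\bigr),\qquad-1\leq\sigma\leq1.$$
This function is concave, vanishes at $\pm1$, takes values in $[0,\frac12]$, and has its only corner at $s$. Let
$$\cC=\Bigl\{1+\sum_{s\in\cS}c_sg_s:\ c_s\geq0\Bigr\}.$$
These are exactly the concave functions $f$ with $f(\pm1)=1$ that are affine between consecutive points of $\cS\cup\{\pm1\}$. Write $\|\cdot\|$ for the supremum norm on $[-1,1]$. By concavity, every $f\in\cC$ satisfies
\begin{equation}\label{half}
f\geq1,\qquad f(0)\geq\tfrac12\|f\|.
\end{equation}

For $\beta\in\R$ put $\alpha_f(\beta)=\max_{|\sigma|\leq1}(f(\sigma)-\beta\sigma)$. The function $\alpha_f$ is convex, and $\alpha_f(\beta)\geq f(0)$.

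\begin{defn}
The \emph{cost} of an $A$-word $\xi=a^1[m_1]\cdots a^k[m_k]$ with respect to $f\in\cC$ is
$$\cost_f(\xi)=\inf_{\beta_1\geq\cdots\geq\beta_k}\ \sum_{i=1}^k\bigl(\alpha_f(\beta_i)\Delta_{a^i}+\beta_im_i\bigr)\in[-\infty,\infty).$$
\end{defn}

Introduce the polynomial ring
$$P=\C[t^{1/2}]\bigl[x_{a,m}:a[m]\in E\bigr].$$
We extend the notation to all letters by
$$x_{a,-\Delta_a}=p(a)t^{\Delta_a},\qquad x_{a,\Delta_a}=q(a)t^{\Delta_a},\qquad x_{a,m}=0\quad(|m|>\Delta_a).$$
For an $A$-word $\xi$, let $\bar\xi\in P$ be the product of the corresponding $x_{a,m}$. It is a scalar multiple of a monomial. For a monomial $z=t^d\prod x_{a,m}^{n_{a,m}}$ of $P$ and $f\in\cC$, put
$$\la z,f\ra=d+\sum_{a[m]\in E}n_{a,m}\Delta_af(m/\Delta_a),\qquad\wt z=\la z,1\ra.$$
We use the same notation for nonzero multiples of monomials. If $\bar\xi\neq0$, then all slopes in $\xi$ lie in $[-1,1]$, and the definition of $\alpha_f$ gives
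\begin{equation}\label{lower}
\la\bar\xi,f\ra=\sum_i\Delta_{a^i}f(m_i/\Delta_{a^i})\leq\cost_f(\xi).
\end{equation}
For a function $K:\cC\to[-\infty,\infty)$, let $P_{\leq K}$ be the $\C$-span of the monomials $z$ such that $\la z,f\ra\leq K(f)$ for \emph{all} $f\in\cC$.

\subsection{Ordering the letters}

Fix a total order on the letters along which the slope is nondecreasing. An $A$-word is \emph{ordered} if its letters are nondecreasing from left to right. Let
$$\Gamma:P\to\C[[t^{1/2}]]$$
be the $\C[t^{1/2}]$-linear map with $\Gamma(\bar\xi)=G(\xi)$ for every ordered word $\xi$ in the letters of $E$.

The equality $\Gamma(\bar\xi)=G(\xi)$ then holds for all ordered $A$-words. Indeed, if some slope lies outside $[-1,1]$, both sides vanish. Otherwise the letters of slope $\pm1$ stand at the two ends, and (\ref{ends}) applies.

\begin{prop}\label{straight}
For every $A$-word $\xi$,
$$G(\xi)-\Gamma(\bar\xi)\in\Gamma(P_{\leq K}),\qquad\text{where }K(f)=\cost_f(\xi)-f(0).$$
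In particular, $G(\xi)\in\Gamma(P_{\leq K'})$ for $K'(f)=\cost_f(\xi)$.
\end{prop}

\begin{proof}
The second statement follows from the first and (\ref{lower}). We prove the first by induction on $\wt\xi$, and for fixed weight on the number of inversions. Ordered words have been dealt with. So let $\xi=\xi'a[m]b[n]\xi''$, where $a[m]$ comes after $b[n]$ in the order. Then $m/\Delta_a\geq n/\Delta_b$.

We claim that in the infimum defining $\cost_f(\xi)$, these two letters may be given the same parameter. Suppose they have parameters $\beta'\geq\beta''$. Replace both by
$$\beta=\frac{\Delta_a\beta'+\Delta_b\beta''}{\Delta_a+\Delta_b}.$$
The sequence of parameters remains nonincreasing. Convexity gives
$$(\Delta_a+\Delta_b)\alpha_f(\beta)\leq\Delta_a\alpha_f(\beta')+\Delta_b\alpha_f(\beta''),$$
and
$$\beta'm+\beta''n-\beta(m+n)=\frac{\Delta_a\Delta_b}{\Delta_a+\Delta_b}(\beta'-\beta'')\Bigl(\frac m{\Delta_a}-\frac n{\Delta_b}\Bigr)\geq0.$$
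So the sum does not increase, and the claim holds.

It follows that $\tilde\xi=\xi'b[n]a[m]\xi''$ satisfies $\cost_f(\tilde\xi)\leq\cost_f(\xi)$. By (\ref{comm}) and Lemma \ref{expand}(1), $G(\xi)-G(\tilde\xi)$ is a finite linear combination of series $G(\xi'\eta\,\xi'')$ with $\ind\eta=m+n$ and $\wt\eta\leq\Delta_a+\Delta_b-1$. Give all letters of $\eta$ the common parameter $\beta$. Since $\alpha_f(\beta)\geq f(0)$, we get
$$\cost_f(\xi'\eta\,\xi'')\leq\cost_f(\xi)-f(0).$$
The words $\tilde\xi$ and $\xi'\eta\,\xi''$ do not depend on $f$. Applying the induction hypothesis to them finishes the proof.
\end{proof}

\subsection{The relations of $R_V$}

A \emph{relation} is a polynomial $r$ in variables indexed by $A$ that is homogeneous of some weight $\Delta_r>0$ and vanishes in $R_V$. The common zero set of the relations is $X_V$. For $m\in\Delta_r+\Z$ with $|m|\leq\Delta_r$, let $r_m\in P$ be the coefficient of $y^{m+\Delta_r}$ after the substitution
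$$a\longmapsto\sum_{|n|\leq\Delta_a}x_{a,n}y^{n+\Delta_a}$$
in $r$. Multiplying out, we write $r_m$ as a sum of \emph{terms} $c\,\bar\eta$. Here $\eta$ is an $A$-word of weight $\Delta_r$ and index $m$, with all slopes in $[-1,1]$.

\begin{prop}\label{relation}
For every monomial $z\in P$,
$$\Gamma(zr_m)\in\Gamma(P_{\leq K}),\qquad\text{where }K(f)=\la z,f\ra+\Delta_rf(m/\Delta_r)-f(0).$$
\end{prop}

\begin{proof}
By $\C[t^{1/2}]$-linearity we may assume that $z$ does not involve $t$. Put $s=m/\Delta_r$. Write the ordered word corresponding to $z$ as $\xi'\xi''$, where the slopes in $\xi'$ are at most $s$ and those in $\xi''$ exceed $s$.

For $f\in\cC$, let $\beta(\sigma)$ be the slope of a supporting line of $f$ at $\sigma\in[-1,1]$. Then $\beta(\sigma)$ is nonincreasing, and $\alpha_f(\beta(\sigma))+\beta(\sigma)\sigma=f(\sigma)$. Let $\eta$ be an $A$-word of index $m$ and weight $\Delta_r-j$, with $j\geq0$. Give each letter of slope $\sigma$ in $\xi'$ or $\xi''$ the parameter $\beta(\sigma)$, and give all letters of $\eta$ the parameter $\beta(s)$. This shows that
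\begin{equation}\label{insert}
\cost_f(\xi'\eta\,\xi'')\leq\la z,f\ra+\Delta_rf(s)-jf(0).
\end{equation}

Let $u\in V$ be obtained from $r$ by replacing each monomial $a^1\cdots a^k$ with $a^1_{-1}\cdots a^k_{-1}\one$. Then $u\in C_2(V)$. Lemma \ref{expand}(2), Proposition \ref{straight} and (\ref{insert}) with $j\geq1$ give
$$G(\xi'u[m]\xi'')\in\Gamma(P_{\leq K}).$$
Lemma \ref{expand}(3), Proposition \ref{straight} and (\ref{insert}) with $j=0$ give
$$G(\xi'u[m]\xi'')-\Gamma(zr_m)\in\Gamma(P_{\leq K}).$$
Here we sum over a finite set of tuples $(m_1,\dots,m_k)$ containing all those that contribute to $G$ or to $r_m$. The words $\eta$ with a slope outside $[-1,1]$ have $\bar\eta=0$. Subtracting the two statements proves the proposition.
\end{proof}

\section{Existence of chains}

This section proves the following theorem, which does not require $V$ to be simple.

\begin{thm}\label{tech}
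Let $p,q\in X_V\setminus\{0\}$. Suppose that some $V$-module has a $p$-covector $\varphi$ and a $q$-vector $(w_n)$ with $\varphi(w_n)\neq0$ for some $n$. Then there is a chain from $p$ to $q$.
\end{thm}

The hypothesis says that $\Gamma(1)\neq0$. For the rest of the section we assume that there is no chain from $p$ to $q$.

\subsection{The relations forced by the absence of a chain}

Let $T\subseteq\cS$. The points of $T$ cut $[-1,1]$ into closed intervals, which we call the \emph{edges} of $T$. Let $r_m^T$ be the sum of those terms $c\,\bar\eta$ of $r_m$ for which all slopes in $\eta$ lie in one edge. Let $J_T\subseteq P$ be the ideal generated by all the $r_m^T$. A \emph{$T$-monomial} is a product
$$z_T=t\prod_{s\in T}x^{(s)},$$
where each $x^{(s)}$ is one of the variables $x_{a,m}$ of slope $s$.

\begin{lemma}\label{null}
There is $N\in\Z_+$ such that $z_T^N\in J_T$ for every $T\subseteq\cS$ and every $T$-monomial $z_T$.
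\end{lemma}

\begin{proof}
Take a complex zero of $J_T$, and let $\sigma_0<\cdots<\sigma_k$ be the points of $T\cup\{\pm1\}$. Define $\gamma_i(y)$ as in Definition \ref{chain}. The coefficient of $y^{m+\Delta_r}$ in $r(\gamma_i(y))$ is the sum of the terms of $r_m$ whose slopes all lie in $[\sigma_{i-1},\sigma_i]$.

The number $m/\Delta_r$ is a weighted average of the slopes in any term. So this sum is empty if $m/\Delta_r\notin[\sigma_{i-1},\sigma_i]$. Otherwise it equals $r_m^T$. Indeed, if the slopes of a term lie in another edge, their average is an endpoint of that edge, and so they all equal this endpoint.

Hence $\gamma_i(y)\in X_V$ for all $i$ and $y$. If $z_T$ did not vanish at our zero, conditions (2) and (3) of Definition \ref{chain} would hold as well, with $\zeta=t^{1/2}$. So $z_T$ vanishes on the zero set of $J_T$. There are finitely many $T$-monomials, and the Nullstellensatz gives $N$.
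\end{proof}

Fix such an $N$ and put
$$e=N\Bigl(1+\sum_{a[m]\in E}\Delta_a\Bigr),$$
so that $\wt z_T^N\leq e$. Let $2\varepsilon$ be the least distance between two points of $\cS\cup\{\pm1\}$. Since $0\in\cS$, we have $\varepsilon\leq\frac12$.

\begin{lemma}\label{rewrite}
Let $z_T$ be a $T$-monomial and let $z'\in P$ be a monomial. Let $\lambda>0$ and $g=1+\sum_{s\in T}c_sg_s$ with all $c_s\geq\lambda$. Then $\Gamma(z_T^Nz')$ is a finite $\C$-linear combination of series $\Gamma(z'')$, where each $z''$ is a monomial with $\wt z''\leq\wt(z_T^Nz')$ and
\begin{equation}\label{est}
\la z'',f\ra\leq\la z_T^Nz',f\ra+2e\|f-g\|-\min\{f(0),\varepsilon\lambda\}\qquad\text{for all }f\in\cC.
\end{equation}
\end{lemma}

\begin{proof}
The functions $1$ and $g$ are affine on each edge of $T$. So $r_m^T$ is homogeneous for the two gradings $\wt$ and $\la\cdot,g\ra$, of degrees $\Delta_r$ and $\Delta_rg(m/\Delta_r)$. By Lemma \ref{null}, $z_T^N$ is therefore a linear combination of products $z_0r_m^T$, where $z_0$ is a monomial and
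\begin{equation}\label{homog}
\wt z_0+\Delta_r=\wt z_T^N\leq e,\qquad\la z_0,g\ra+\Delta_rg(m/\Delta_r)=\la z_T^N,g\ra.
\end{equation}
We split each $\Gamma(z'z_0r_m^T)$ as $\Gamma(z'z_0r_m)-\Gamma(z'z_0(r_m-r_m^T))$. In both parts we use the bound $|\la z,f\ra-\la z,g\ra|\leq(\wt z)\|f-g\|$, valid for every monomial $z$.

Proposition \ref{relation} expresses the first part through monomials $z''$ with
\begin{align*}
\la z'',f\ra&\leq\la z',f\ra+\la z_0,f\ra+\Delta_rf(m/\Delta_r)-f(0)\\
&\leq\la z_T^Nz',f\ra+2e\|f-g\|-f(0).
\end{align*}
The second line uses (\ref{homog}). Taking $f=1$ in the first line gives the bound on $\wt z''$.

Now let $c\,\bar\eta$ be a nonzero term of $r_m-r_m^T$. Let its letters have weights $\Delta_i$ and slopes $\tau_i$. For some $s\in T$ there are slopes strictly on both sides of $s$. From the formula for $g_s$,
$$\Delta_rg_s(m/\Delta_r)-\sum_i\Delta_ig_s(\tau_i)=\min\Bigl\{\sum_{\tau_i>s}\Delta_i(\tau_i-s),\ \sum_{\tau_i<s}\Delta_i(s-\tau_i)\Bigr\}\geq\varepsilon,$$
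because $\Delta_i\geq\frac12$. For the other points of $T$, the corresponding difference is nonnegative by concavity. Thus $\la\bar\eta,g\ra\leq\Delta_rg(m/\Delta_r)-\varepsilon\lambda$. By (\ref{homog}), the monomial $z''$ proportional to $z'z_0\bar\eta$ has weight $\wt(z_T^Nz')$ and satisfies
$$\la z'',f\ra\leq\la z_T^Nz',f\ra+2e\|f-g\|-\varepsilon\lambda.$$
So (\ref{est}) holds for both parts.
\end{proof}

\subsection{A degree that always decreases}

Lemma \ref{rewrite} gives a gain only for $f$ close to $g$. It also requires a monomial with high powers of variables at the corners of $g$. We now attach to each monomial a function $f$ that meets both needs. Put
\begin{gather*}
\theta=\frac1{|E|+1},\qquad\kappa=\frac{\varepsilon}{4e|\cS|},\qquad\kappa_1=\frac{\varepsilon\kappa^{|\cS|}}{4(2e+1)},\\
H=\max\Bigl\{e,\ \frac{2(2e+1)(1+\kappa_1)}{\theta\kappa_1}\Bigr\}.
\end{gather*}
For $f\in\cC$ and a monomial $z\in P$, define
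$$\Phi(f)=H\sum_{s\in\cS}f(s)^{1+\theta},\qquad\Psi(z)=\max_{f\in\cC}\bigl(\la z,f\ra-\Phi(f)\bigr).$$
The maximum exists because $\Phi$ grows faster than linearly. Clearly $\Psi(t^dz)=d+\Psi(z)$. We call a monomial \emph{pure} if it does not involve $t$.

\begin{lemma}\label{growth}
There are constants $C_1,C_2>0$ such that $\Psi(z)\geq C_1(\wt z)^{|E|+2}-C_2$ for every pure monomial $z$.
\end{lemma}

\begin{proof}
Take $f=1+cg_0$ with $c\geq0$. Since $g_0\geq\varepsilon$ on $\cS$, we have $\la z,f\ra\geq\varepsilon c\wt z$. Also $\Phi(f)\leq4H|\cS|(1+c^{1+\theta})$. Choose $c=c'(\wt z)^{1/\theta}$, where $c'>0$ is a constant with $4H|\cS|(c')^\theta<\varepsilon$. The conclusion follows because $1+1/\theta=|E|+2$.
\end{proof}

\begin{prop}\label{descent}
For every pure monomial $z$, the series $t^N\Gamma(z)$ is a finite $\C$-linear combination of series $\Gamma(z'')$, where each $z''$ is a monomial with
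$$\wt z''\leq N+\wt z,\qquad\Psi(z'')<N+\Psi(z).$$
\end{prop}

\begin{proof}
Put $Q(f)=\la z,f\ra-\Phi(f)$. Let $f_*=1+\sum_sc_sg_s$ maximize $Q$ on $\cC$, and let $M=\|f_*\|$. We use the values $f(s)$, $s\in\cS$, as coordinates on $\cC$.

\emph{Step 1: every corner of $f_*$ carries a high power.} Suppose $c_s>0$. Then we can lower the value at $s$ slightly, keep the other coordinates fixed, and stay in $\cC$. Since $Q$ cannot increase, the total weight of the variables of slope $s$ in $z$ is at least
$$H(1+\theta)f_*(s)^\theta\geq H\geq e.$$
By the definition of $e$, some variable of slope $s$ occurs in $z$ with exponent at least $N$.

\emph{Step 2: $Q$ falls off away from $f_*$.} Let $f\in\cC$ and $\delta=\|f-f_*\|$. This norm is attained on $\cS$. The derivative of $Q$ at $f_*$ in the direction $f-f_*$ is nonpositive. On the interval $[1,M+\delta]$, the second derivative of $v\mapsto v^{1+\theta}$ is at least $\theta/(M+\delta)$. Taylor's formula gives
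\begin{equation}\label{taylor}
Q(f)\leq\Psi(z)-\frac{H\theta\delta^2}{2(M+\delta)}.
\end{equation}

\emph{Step 3: choice of $T$.} One of the $|\cS|+1$ disjoint intervals $[\kappa^{j+1}M,\kappa^jM)$, $0\leq j\leq|\cS|$, contains none of the numbers $c_s$. For this $j$, put
$$\lambda=\kappa^jM,\qquad T=\{s\in\cS:c_s\geq\lambda\},\qquad g=1+\sum_{s\in T}c_sg_s.$$
Then $\kappa^{|\cS|}M\leq\lambda\leq M$, and
$$\|f_*-g\|\leq|\cS|\kappa\lambda=\frac{\varepsilon\lambda}{4e}.$$
By Step 1, $t^Nz=z_T^Nz'$ for some $T$-monomial $z_T$ and some monomial $z'$.

\emph{Step 4: the estimate.} Apply Lemma \ref{rewrite}, and let $z''$ be one of the resulting monomials. Its weight is at most $N+\wt z$. Let $f\in\cC$ and $\delta=\|f-f_*\|$. We have $2e\|f-g\|\leq2e\delta+\varepsilon\lambda/2$. By (\ref{half}), we also have $f(0)\geq M/2-\delta\geq\varepsilon\lambda-\delta$. So (\ref{est}) and (\ref{taylor}) give
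$$\la z'',f\ra-\Phi(f)\leq N+\Psi(z)-\frac{\varepsilon\lambda}2+(2e+1)\delta-\frac{H\theta\delta^2}{2(M+\delta)}.$$
If $(2e+1)\delta\leq\varepsilon\lambda/4$, the right-hand side is at most $N+\Psi(z)-\varepsilon\lambda/4$. Otherwise $\delta>\kappa_1M$, and the choice of $H$ gives
$$\frac{H\theta\delta^2}{2(M+\delta)}\geq\frac{H\theta\kappa_1}{2(1+\kappa_1)}\,\delta\geq(2e+1)\delta.$$
So the same bound holds in this case too. Maximizing over $f$, we obtain
$$\Psi(z'')\leq N+\Psi(z)-\varepsilon\lambda/4.\qedhere$$
\end{proof}

\subsection{Why the descent must stop}

The series $\Gamma(z)$ are formal and have no degree at $t=\infty$. We replace finitely many of them by polynomials that satisfy the same linear relations. Below, $\deg$ is the degree in $t$ on $\C[t^{1/2}]$, with $\deg0=-\infty$.

\begin{proof}[Proof of Theorem \ref{tech}]
For $L\in\Z_+$, let $Z_L$ be the set of pure monomials of weight at most $L$. Then $|Z_L|\leq(2L+1)^{|E|}$. Consider the linear equations
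\begin{equation}\label{system}
\sum_{z\in Z_L}b_zh_z=0
\end{equation}
in unknowns $h_z$. Here $(b_z)$ runs over all families in $\C[t^{1/2}]$ such that $\deg b_z\leq L$ and $\sum_zb_z\Gamma(z)=0$.

Over the field $\C((t^{1/2}))$, this system has the solution $h_z=\Gamma(z)$, in which $h_1\neq0$. Choose a maximal linearly independent set of equations. By Cramer's rule, the solution space has a basis of vectors whose entries are zero or, up to sign, minors of the coefficient matrix of this set. One of these vectors has $h_1\neq0$. Thus (\ref{system}) has a solution with
$$h_z\in\C[t^{1/2}],\qquad h_1\neq0,\qquad\deg h_z\leq L|Z_L|.$$

Let $\mu$ be the maximum of $\deg h_z-\Psi(z)$ over $Z_L$, and let $z$ attain it. Since $\mu\geq-\Psi(1)$, we have
$$\Psi(z)\leq\Psi(1)+L(2L+1)^{|E|}.$$
By Lemma \ref{growth}, $\wt z=O(L^{(|E|+1)/(|E|+2)})$. So $N+\wt z\leq L$ once $L$ is large enough. Fix such an $L$.

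Proposition \ref{descent} gives an identity
$$t^N\Gamma(z)=\sum_ib_it^{d_i}\Gamma(z_i)$$
with $b_i\in\C$ and $z_i$ pure, where $d_i+\wt z_i\leq L$ and $d_i+\Psi(z_i)<N+\Psi(z)$. This identity gives one of the equations (\ref{system}). Hence $t^Nh_z=\sum_ib_it^{d_i}h_{z_i}$. But for every $i$,
$$\deg(t^{d_i}h_{z_i})\leq d_i+\Psi(z_i)+\mu<N+\Psi(z)+\mu=\deg(t^Nh_z).$$
This is a contradiction, so a chain from $p$ to $q$ exists.
\end{proof}

\section{Associated varieties of self-dual VOAs}

In this section $V$ is simple and self-dual, in addition to the assumptions of Section 2.

\subsection{Rational chain connectedness}

\begin{thm}\label{main}
For any $p,q\in X_V\setminus\{0\}$ there is a chain from $p$ to $q$. Consequently, any two points of $\PP(X_V)$ are joined by a chain of rational curves, and $X_V\setminus\{0\}$ is connected.
\end{thm}

\begin{proof}
Lemma \ref{exist} gives a $p$-covector $\varphi=p$ and a $q$-vector with $\varphi(w_0)=p(\one)=1$. Apply Theorem \ref{tech} and Lemma \ref{curves}. The last assertion follows because $\C^\times$ is connected.
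\end{proof}

The statement is particularly simple for generators of weight one. This covers the simple affine VOAs at all noncritical levels.

\begin{cor}
Suppose that $V$ is strongly generated by $V_{(1)}$, and let $p,q\in X_V\setminus\{0\}$. Then one of the following holds.
\begin{enumerate}
\item There is $v\in V_{(1)}^*$ such that $p+yv+y^2q\in X_V$ for all $y\in\C$.
\item There is $v\neq0$ such that $X_V$ contains both $\C p+\C v$ and $\C v+\C q$.
\end{enumerate}
\end{cor}

\begin{proof}
Take for $A$ a basis of $V_{(1)}$. The only slopes in $[-1,1]$ are $-1,0,1$. So a chain has $k=1$, or it has $k=2$ and $\sigma_1=0$. Since $X_V$ is a closed cone, these two cases give (1) and (2).
\end{proof}

\subsection{Irreducibility and equidimensionality}

\begin{thm}\label{general}
\begin{enumerate}
\item If some irreducible component of $X_V$ meets the others only at the origin, then $X_V$ is irreducible. In particular, $X_V$ is irreducible if $X_V\setminus\{0\}$ is smooth or normal.
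\item If $X_V$ has a component of dimension at most one, then $X_V$ is irreducible.
\item If $\dim X_V\leq2$, then $X_V$ is equidimensional. If $\dim X_V=2$, then $\PP(X_V)$ is a connected union of rational curves.
\end{enumerate}
\end{thm}

\begin{proof}
Every component is $\C^\times$-stable and contains the origin. So a component of dimension zero is all of $X_V$. If a component $Z$ of positive dimension meets the others only at the origin, then $Z\setminus\{0\}$ is open and closed in $X_V\setminus\{0\}$. Theorem \ref{main} then gives $Z=X_V$. Distinct components of a normal variety are disjoint. This proves (1).

A one-dimensional component is the closure of a single $\C^\times$-orbit. It therefore meets the other components only at the origin, and (2) follows from (1).

Equidimensionality in (3) follows from (2). If $\dim X_V=2$, choose a point of $\PP(X_V)$ lying on exactly one component. By Theorem \ref{main}, a nonconstant rational curve passes through this point. Its image must be that component.
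\end{proof}

We now turn to the quasi-lisse case, and use the following standard facts (see \cite{BG}). In an affine Poisson variety with finitely many symplectic leaves, the leaves are smooth locally closed subvarieties of even dimension. The irreducible components and their intersections are unions of leaves.

\begin{thm}\label{quasi}
Let $V$ be quasi-lisse. Suppose that $X_V$ has a component $Z$ such that either
\begin{enumerate}
\item $Z\setminus\{0\}$ is contained in one symplectic leaf, or
\item $\dim Z=2$.
\end{enumerate}
Then $X_V=Z$. In case (2), the normalization of $X_V$ is smooth or has exactly one singular point, which is a Kleinian singularity.
\end{thm}

\begin{proof}
Let $Z'$ be another component. In case (1), if $Z'$ met $Z\setminus\{0\}$, it would contain the leaf and hence $Z$, which is impossible. In case (2), $Z\cap Z'$ is a union of leaves and has dimension at most one. So it is finite, and being a cone it equals $\{0\}$. In both cases Theorem \ref{general}(1) gives $X_V=Z$.

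In case (2) the zero-dimensional leaves form a finite $\C^\times$-stable set. So $X_V\setminus\{0\}$ is smooth and symplectic. The normalization is a positively graded normal surface that agrees with $X_V$ away from its vertex. The symplectic form has weight one and freely generates its canonical module, so the surface is Gorenstein.

By the criterion of Flenner and Watanabe \cite{F,W}, a positively graded normal surface has a rational singularity at its vertex if its canonical module is concentrated in positive degrees. Finally, a rational Gorenstein surface singularity is Kleinian.
\end{proof}

\section{Summary and further remarks}

Theorems \ref{main}, \ref{general} and \ref{quasi} give the following statement.

\begin{thm}
Let $V$ be a simple, self-dual, strongly finitely generated VOA with nonnegative weights in $\frac12\Z$ and $V_{(0)}=\C\one$. Then $\PP(X_V)$ is rationally chain connected. Moreover:
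\begin{enumerate}
\item $X_V$ is equidimensional if $\dim X_V\leq2$;
\item $X_V$ is irreducible if $X_V\setminus\{0\}$ is normal;
\item $X_V$ is irreducible if $V$ is quasi-lisse and $X_V$ has a component of dimension two.
\end{enumerate}
\end{thm}

\begin{rema}
The theorem restricts the varieties that can occur, even when the Poisson bracket vanishes. For example, a cone over a curve of positive genus is never the associated variety of such a $V$. By contrast, every affine cone is the associated variety of a commutative graded vertex algebra, namely the ring of functions on its arc space. Self-duality enters our proof only through Lemma \ref{exist}. Since $X_V$ does not depend on the conformal vector, it is enough that some conformal vector satisfies the hypotheses.
\end{rema}

\begin{rema}
The conjecture of Arakawa and Moreau remains open beyond these cases. By Theorem \ref{quasi}, a self-dual counterexample to the irreducibility statement has only components of dimension at least four. Each of them meets another component in dimension at least two. Our argument does not exclude this, because a chain may pass from one component to another at a point $p_i$ of their intersection. One would need a version of Theorem \ref{main} for the slices transverse to the symplectic leaves, and we have not proved one.
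\end{rema}

\end{document}
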